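\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amsfonts}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\Om}{\hat\Omega}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dn}{\partial_{\perp}}
\begin{document}
\noindent
{\Large RECONSTRUCTING A QUANTUM SYSTEM\\[1mm] FROM ONE HOLOGRAPHIC SCREEN}
\vskip1cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} One closed holographic screen records both the wavefunction of a confined particle in $\R^3$ and the Hamiltonian that drives it. The record is the surface density of entropy flux, which is proportional to $|\psi|^2$. For generic confining potentials and generic states, we prove that this density and its normal gradient, as functions of time, determine the ratio $\hbar/M$, the Bohr frequencies, and both the potential (in frequency units) and the complex wavefunction within the enclosed volume. The potential need not be known on either side of the screen. If the particle is at some instant inside the screen, the determination extends to all of $\R^3$. For pure states with Gibbs populations the density alone, over an arbitrarily short time interval, determines the system on all of $\R^3$. Planck's constant $\hbar$ is then given explicitly in terms of Boltzmann's constant $k_B$, the temperature and the flux. For states dominated by the ground state, the only spectral condition required is nondegeneracy.

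\tableofcontents

\section{Introduction}\label{intro}

The holographic principle holds that the physics within a volume is encoded on its boundary. Verlinde used it to interpret gravity as an entropic force \cite{VERLINDE}. Acosta, Fern\'andez de C\'ordoba, Isidro and Santander carried this viewpoint over to quantum mechanics \cite{AFIS}; see also \cite{AFIS2, FIV}. They assign to a particle a density of entropy flux across each screen of a foliation of $\R^3$, and conclude that these densities are equivalent to the wavefunction. This equivalence has three limitations. It uses {\it all}\/ the screens, so the data fill the bulk. It yields $\psi$ only up to a point--dependent phase. Lastly, it presupposes the potential, whose level sets are the screens.

Recovering the phase of $\psi$ from the time evolution of $|\psi|^2$ is a problem with its own literature \cite{LEONHARDT, JAMING}. Pineau, Ramos and Taylor have solved it on the line for a wide class of potentials, and have shown that uniqueness fails in higher dimensions, even for a free particle \cite{PRT}. Jaming and Mayeli have proved uniqueness on finite connected graphs for generic potentials \cite{JM}. In these works the Hamiltonian is given, and the density is observed everywhere.

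A second line of research seeks the potential and the state together, from the passive observation of one solution. Feizmohammadi and Krupchyk achieve this on closed manifolds, for generic data, when the solution is observed on an open set subject to geometric conditions \cite{FK}. Chen, Jiang, Liu, Tao and Zheng observe on a closed surface, under hypotheses that include the vanishing of the potential and of the initial state outside it \cite{CJLTZ}. In these works it is the complex amplitude that is observed, and the kinetic term of the Schroedinger equation is given.

An observer at a holographic screen faces the difficulties of both problems. The data carry no phase and live on a surface, while the mass, the state, and the potential on both sides are unknown. Our aim is to prove that such data nevertheless determine the system, under hypotheses that we state in section \ref{dictionary}. We know of no earlier uniqueness theorem for this problem. The outcome is that {\it one screen encodes the wavefunction, phase included, together with the dynamics it obeys}\/. The form of the Schroedinger equation is assumed throughout; what we recover are its coefficients and its solution.

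Our notation is as follows. Quantum operators carry a caret, while $H^k$ and $H^k_0$ are the usual Sobolev spaces. The norm of $L^2(A)$ is $\|\cdot\|_A$, and $B(x,r)$ is an open ball. Primes label a second system, never a derivative. The letter $C$ stands for positive constants that may change from line to line.

\section{One screen as a hologram}\label{hologram}

\subsection{The entropy flux}\label{flux}

Let $\hat H=-\hbar^2\nabla^2/2M+U$, where $U$ is real and continuous on $\R^3$, and $U(x)\to\infty$ as $|x|\to\infty$. Then $\hat H$ has eigenvalues $E_0<E_1\leq E_2\leq\ldots\to\infty$, with an orthonormal basis of real $C^1$ eigenfunctions $\phi_n$, and $\phi_0>0$ everywhere \cite{RS}. We measure energies from $E_0$, in frequency units:
\begin{equation}
\Om:=\frac{\hat H-E_0}{\hbar}=-\nu\nabla^2+W,\qquad \nu:=\frac{\hbar}{2M},\qquad W:=\frac{U-E_0}{\hbar}.
\label{omega}
\end{equation}
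The eigenvalues of $\Om$ are $\omega_n=(E_n-E_0)/\hbar$. A {\it system}\/ is such a Hamiltonian together with a solution $\psi$ of its Schroedinger equation, whose normalised initial state $\sum_nc_n\phi_n$ lies in the domain of $\hat H$.

The screen $\cS$ is the smooth boundary of a bounded open set $\cV$. It may be an equipotential, as in ref. \cite{AFIS}, but this is not required. We refer to $\cV$ as the bright side and to its exterior as the dark side. The surface density of entropy flux postulated in ref. \cite{AFIS} is
\begin{equation}
\sigma(x,t)=2\pi k_BL_PC_{\cS}\,|\psi(x,t)|^2,
\label{sigma}
\end{equation}
with $L_P$ the Planck length. We take $C_{\cS}>0$ independent of time. It may be fixed by asking that the total flux equal $2\pi k_B$ on time average, but we will treat it as unknown. The normal derivative of (\ref{sigma}) on $\cS$, at fixed $C_{\cS}$, is denoted $\dn\sigma$. It is available as soon as the screen has a nonzero thickness, however small.

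Absorbing the constants, and dropping the factor $\re^{-\ri E_0t/\hbar}$, we write
\begin{equation}
\sigma=|u|^2,\qquad u(x,t)=\sum_{n=0}^{\infty}a_n(x)\,\re^{-\ri\omega_nt},\qquad a_n=\alpha_n\phi_n.
\label{series}
\end{equation}
Here $\alpha_n=\kappa c_n$ for some constant $\kappa\neq 0$. If $c_0\neq0$ we choose the phase of $\kappa$ so that $a_0>0$. To know $u$ on a region is thus to know $\psi$ there, up to one constant factor and the origin of energies.

By elliptic regularity, the graph norm of $\Om$ controls the $H^2$ norm on every ball. Hence the series for $u$ converges in $C^0(\cS)$, and that for $\dn u$ in $L^2(\cS)$, both uniformly in $t$. For any uniform limit $f$ of trigonometric polynomials we write
\begin{equation}
f_{\lambda}:=\lim_{t_0\to\infty}\frac{1}{2t_0}\int_{-t_0}^{t_0}\rd t\,f(t)\,\re^{\ri\lambda t}
\label{bohr}
\end{equation}
for its coefficient at frequency $\lambda$. This operation commutes with uniform limits.

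\subsection{Two classes of systems}\label{classes}

We call a system {\it complete}\/ if its spectrum is nondegenerate and $c_n\neq0$ for all $n$. The phase will be recovered under either one of two further conditions.

The first bears on the Hamiltonian. We call it {\it nonresonant}\/ if $\omega_1,\omega_2,\ldots$ are linearly independent over the rationals, and no $\phi_n$ vanishes on a nonempty open subset of $\cS$. Nonresonance and completeness are generic, as will be proved in section \ref{generic}.

The second bears on the state. We call a system {\it cold}\/ if $c_0\neq0$ and the ground state dominates on the screen:
\begin{equation}
u=a_0(1+h),\qquad \sup_{\cS\times\R}|h|<1.
\label{cold}
\end{equation}

Lastly, a complete system is {\it thermal}\/ at temperature $T$ if
\begin{equation}
|\alpha_n|^2=A\,\re^{-\tau\omega_n},\qquad \tau:=\frac{\hbar}{k_BT},
\label{thermal}
\end{equation}
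for some $A>0$, and if $\sum_n\re^{-s\omega_n}<\infty$ for some $s<\tau$. The phases of the $\alpha_n$ are arbitrary. These are pure states with Gibbs populations, akin to those of ref. \cite{SUGIURA}. Since $\sup_{\cS}|\phi_n|\leq C(1+\omega_n)$, they satisfy $|h|\leq C\sum_{n\geq1}(1+\omega_n)\re^{-\tau\omega_n/2}$ on $\cS$. They are therefore cold once $T$ is low enough. For example, an anisotropic harmonic oscillator with rationally independent frequencies is resonant, but its thermal states at low temperature are complete and cold.

\subsection{An inverse holographic dictionary}\label{dictionary}

Our main result consists of three statements. Each compares two systems on the same screen. The two may differ in $\hbar$, $M$, $U$, $\psi$ and $C_{\cS}$.

\medskip\noindent
{\it i) Let two complete systems be both nonresonant or both cold. If $\sigma=\sigma'$ and $\dn\sigma=\dn\sigma'$ on $\cS\times\R$, then}
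\begin{equation}
\nu=\nu',\qquad \omega_n=\omega'_n\ \ \mbox{for all }n,\qquad W=W'\ \ \mbox{on }\cV,\qquad u=u'\ \ \mbox{on }\cV\times\R.
\label{main}
\end{equation}

\noindent
{\it ii) Suppose in addition that each wavefunction vanishes outside $\cV$ at some instant. Then $W=W'$ on $\R^3$ and $u=u'$ on $\R^3\times\R$.}

\medskip\noindent
{\it iii) Let two thermal systems be both nonresonant or both cold. If $\sigma=\sigma'$ on $\cS\times J$ for some nonempty open time interval $J$, then $\tau=\tau'$, $\nu=\nu'$, and $W=W'$ on $\R^3$. Moreover $u=u'$ on $\R^3\times\R$, provided that no eigenfunction vanishes identically on $\cS$.}

\medskip
Statement {\it ii)}\/ concerns the nonresonant class, since a cold wavefunction never vanishes on $\cS$. Statement {\it iii)}\/ makes no use of $\dn\sigma$, and its last proviso is automatic in the nonresonant class. The proofs are completed in sections \ref{bright}, \ref{dark} and \ref{planck}, respectively. The easier case of a known Hamiltonian is dealt with at the end of section \ref{levels}.

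\section{The energy representation}\label{energy}

As in ref. \cite{AFIS}, the energy representation means ordinary quantum mechanics in the bulk. Here we collect what we need from it.

\subsection{Four classical results}\label{tools}

{\it Elliptic unique continuation}\/ \cite{RS}. Let $q$ be locally bounded on a connected open set. An $H^2_{\rm loc}$ solution of $\nabla^2f=qf$ that vanishes on a nonempty open subset vanishes identically. In particular, a product of two eigenfunctions cannot vanish on a nonempty open set.

{\it Exponential solutions}\/ \cite{SU, HAHNER}. Let $q$ be bounded and complex valued on a ball $B\subset\R^3$. For every $\zeta\in\mathbb{C}^3$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large enough, the equation $\nabla^2w=qw$ has a solution on $B$ of the form
\begin{equation}
w=\re^{\zeta\cdot x}(1+r),\qquad \|r\|_B\leq C/|\zeta|.
\label{cgo}
\end{equation}

{\it Unique continuation for waves}\/ \cite{TATARU, RZ, LL}. Let $W$ be locally bounded and independent of $s$, and let $O\subset\R^3$ be a ball. If an $H^1_{\rm loc}$ solution of $(\partial_s^2-\nu\nabla^2+W)v=0$ vanishes on $O\times(-s_0,s_0)$, then it vanishes wherever ${\rm dist}(x,O)<\sqrt{\nu}\,(s_0-|s|)$.

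{\it The Feynman--Kac formula}\/ \cite{SIMON}. For $s>0$ the operator $\re^{-s\Om}$ has the continuous kernel $K_s(x,y)=\sum_n\re^{-s\omega_n}\phi_n(x)\phi_n(y)$, and
\begin{equation}
K_s(x,y)=\frac{\re^{-|x-y|^2/4\nu s}}{(4\pi\nu s)^{3/2}}\;\mathbb{E}\exp\left[-s\int_0^1\rd r\,W\big(x+r(y-x)+\sqrt{2\nu s}\,\beta_r\big)\right],
\label{fk}
\end{equation}
where $\beta$ is the standard Brownian bridge in $\R^3$ over $[0,1]$.

\subsection{Nonresonance is generic}\label{generic}

Generic rational independence of the spectrum is due to Mason and Sigalotti \cite{MS}, and the codimension count below goes back to von Neumann and Wigner; see \cite{TEYTEL}. We include a proof because we also need the condition on $\cS$, and because we want perturbations that leave the potential near the screen untouched.

Fix any confining $U$ and any ball $B$ whose closure misses $\cS$. Let $X$ be the separable Banach space of real continuous functions vanishing outside $B$, with the supremum norm. For $p\in X$, let $E_n(p)$ be the ordered eigenvalues of $\hat H+p$. They are continuous in $p$.

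We first show that degeneracies can be avoided along whole lines. Suppose that an eigenvalue has multiplicity $m\geq2$ at $p_0$, with real orthonormal eigenfunctions $\chi_1,\ldots,\chi_m$. Near $p_0$, the $m$ eigenvalues issuing from it are those of a real symmetric matrix $Q(p)$, analytic in $p$, whose differential at $p_0$ is $\delta Q_{jk}=\int\chi_j\chi_k\,\delta p$ \cite{KATO}. They can all coincide only if $Q_{11}-Q_{22}=Q_{12}=0$. These two equations have independent differentials. Indeed, a nontrivial real combination of $\chi_1^2-\chi_2^2$ and $\chi_1\chi_2$ factors as a product of two eigenfunctions, so it cannot vanish on $B$. Sorting degeneracies by their position in the spectrum and their multiplicity, we see that the $p$ with a degenerate spectrum are covered by countably many submanifolds of codimension 2.

Now fix $p_1\neq0$. On each such submanifold the projection $X\to X/\R p_1$ is a Fredholm map of index $-1$. The critical values of a smooth Fredholm map between separable Banach manifolds form a meagre set \cite{SMALE}, and here every point is critical. Thus, for a residual set of $p$, the spectrum is nondegenerate along the whole line $p+\R p_1$.

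Next take integers $k_0,\ldots,k_N$, not all zero, with $\sum_nk_n=0$, and set $F(p)=\sum_nk_nE_n(p)$. The set where $F\neq0$ is open. To prove that it is dense, let $p$ range over a bounded open subset of $X$. Choose $1\leq\ell_0<\ldots<\ell_N\leq1.1$ with $\sum_nk_n\ell_n^2\neq0$. Let $Y\subset B$ be a union of disjoint closed balls of radii $\varepsilon/\ell_n$. The second Dirichlet eigenvalue of the Laplacian on a ball exceeds twice the first. So the lowest $N+1$ Dirichlet eigenvalues of $\hat H+p$ on $Y$ are
\begin{equation}
\mu_n=\frac{\pi^2\hbar^2\ell_n^2}{2M\varepsilon^2}+O(1),
\end{equation}
uniformly in $p$. Fix $\varepsilon$ so small that $\sum_nk_n\mu_n\neq0$, and take $p_1\in X$ equal to $-1$ on $Y$ and greater than $-1$ elsewhere. By monotone convergence of quadratic forms and compactness of the resolvent, $E_n(p+sp_1)+s\to\mu_n$ as $s\to\infty$. Hence $F(p+sp_1)$ has a nonzero limit. For the residual set of $p$ found above, this function of $s$ is real analytic. It is therefore nonzero for arbitrarily small $s$, which proves density.

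Finally fix $n$ and $x\in\cS$. The set of $p$ such that $E_n(p)$ is simple and $\phi_n(x)\neq0$ is open. Suppose that $E_n(p)$ is simple but $\phi_n(x)=0$. First--order perturbation theory gives $\delta\phi_n(x)=-\int G\,\phi_n\,\delta p$, where $G\in L^2(\R^3)$ represents the reduced resolvent followed by evaluation at $x$. Since $\phi_n(x)=0$, we have $(\hat H+p-E_n)G=\delta_x$. If $G\phi_n$ vanished on $B$, unique continuation on $\R^3\setminus\{x\}$ would give $G=0$, a contradiction. So this open set is dense as well.

Intersecting over all choices of the $k_n$, all $n$, and a countable dense set of points $x\in\cS$, we conclude that {\it $\hat H+p$ is nonresonant for a residual set of $p\in X$}\/.

As for the states, each condition $c_n\neq0$ is open and dense in the domain of $\hat H$. It is also open and dense in $H^2_0(\cV)$, because $\phi_n$ does not vanish identically on $\cV$. Completeness is thus generic both among all initial states and among those contained in $\cV$.

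\section{The entropy representation}\label{entropy}

We now start from the data on the screen and work towards the bulk. Sections \ref{phase} and \ref{levels} prove the following, for two complete systems that are both cold or both nonresonant. {\it If $\sigma=\sigma'$ on $\cS\times\R$, then $u=u'$ on $\cS\times\R$. If also $\dn\sigma=\dn\sigma'$, then for all $n$}
\begin{equation}
\omega_n=\omega'_n,\qquad a_n=a'_n\ \ \mbox{on }\cS,\qquad \dn a_n=\dn a'_n\ \ \mbox{on }\cS.
\label{cauchy}
\end{equation}

\subsection{Phase {\it vs}\/. entropy}\label{phase}

Consider a cold system. By (\ref{cold}) the power series for $\log(1+h)$ converges uniformly on $\cS\times\R$. Like $h$, its sum contains only frequencies $\lambda\geq\omega_1>0$. Now
\begin{equation}
\log\sigma=2\log a_0+\log(1+h)+\overline{\log(1+h)},
\end{equation}
and the three terms carry the zero, positive and negative frequencies, respectively. An almost periodic function is determined by its coefficients (\ref{bohr}). Hence $\sigma$ determines $a_0$ and $h$, and therefore $u$, on the screen.

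Let us write $u=\exp(S/2k_B+\ri I/\hbar)$, with entropy $S=k_B\log\sigma$ and quantum action $I=\hbar\arg(1+h)$. What we have found then reads
\begin{equation}
\left(\frac{\ri I}{\hbar}\right)_{\lambda}={\rm sgn}(\lambda)\left(\frac{S}{2k_B}\right)_{\lambda}.
\label{hilbert}
\end{equation}
Thus the correspondence $\ri I/\hbar\leftrightarrow S/2k_B$, proposed semiclassically in ref. \cite{AFIS}, has an exact form for cold systems: action and entropy are related by a Hilbert transform in time. Such relations between phase and log--modulus are known from the work of Englman, Yahalom and Baer \cite{EYB}.

The gradient is treated alike. We have $\dn\sigma/\sigma=2\,{\rm Re}(\dn u/u)$, and
\begin{equation}
\frac{\dn u}{u}=\frac{\dn a_0}{a_0}+\frac{\dn h}{1+h}.
\end{equation}
The first term is real and constant in time. The second is an $L^2(\cS)$--valued function with positive frequencies only. So $\dn u$ is determined too.

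The coefficient of the pair $(u,\dn u)$ at frequency $\lambda$ equals $(a_n,\dn a_n)$ if $\lambda=\omega_n$, and is zero otherwise. No pair $(a_n,\dn a_n)$ vanishes identically on $\cS$. If one did, the restriction of $a_n$ to $\cV$, extended by zero, would be an $H^2$ eigenfunction, contradicting unique continuation. Every $\omega_n$ is therefore visible in the data, and (\ref{cauchy}) follows.

\subsection{Bohr frequencies {\it vs}\/. energy levels}\label{levels}

Now consider two complete nonresonant systems. By Baire's theorem there is a dense set of points $x\in\cS$ at which no $a_n$ and no $a'_n$ vanishes. Fix such a point. Rational independence means that a finite relation $\sum_nk_n\omega_n=0$, with integers $k_n$ adding up to zero, must be trivial. In particular the differences $\omega_n-\omega_m$, $n\neq m$, are all distinct. They are precisely the nonzero frequencies of $\sigma(x,\cdot)$, and
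\begin{equation}
\sigma_{\omega_n-\omega_m}=a_n\bar a_m,\qquad n\neq m.
\label{offdiag}
\end{equation}
So the sets $\Lambda=\{\omega_n\}$ and $\Lambda'=\{\omega'_n\}$ have the same differences. We claim that they coincide.

For each $k\geq1$ there is a unique pair $(n_k,m_k)$ with $\omega'_k=\omega_{n_k}-\omega_{m_k}$. For $k\neq l$ the number $\omega'_k-\omega'_l$ is again a difference of two elements of $\Lambda$. By rational independence this forces $n_k=n_l$ or $m_k=m_l$. Distinct pairs, any two of which agree in one entry, must all agree in the same entry. They cannot all share the first entry, because $\omega'_k\to\infty$. Hence they share the second, and $\Lambda'+\omega_m\subset\Lambda$ for some $m$. By symmetry $\Lambda+\omega'_j\subset\Lambda'$ for some $j$. With $\delta=\omega_m+\omega'_j$ we obtain $\Lambda+\delta\subset\Lambda$, so both $\delta$ and $2\delta$ lie in $\Lambda$. Rational independence gives $\delta=0$, whence $\Lambda=\Lambda'$.

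By (\ref{offdiag}) we now have $a_n\bar a_m=a'_n\bar a'_m$ at $x$, for $n\neq m$. The identity
\begin{equation}
|a_0|^2=\frac{(a_0\bar a_1)(a_2\bar a_0)}{a_2\bar a_1}
\label{triple}
\end{equation}
gives $a_0=a'_0$, both being positive. It follows that $a_n=a'_n$ at $x$ for all $n$, and by continuity on all of $\cS$.

If also $\dn\sigma=\dn\sigma'$, then $\dn(a_n\bar a_m)=\dn(a'_n\bar a'_m)$ for $n\neq m$. At the point $x$ set $\eta_n=\dn(a_n-a'_n)/a_n$. Then $\eta_n+\bar\eta_m=0$ for $n\neq m$, and $\eta_0$ is real. So $\eta_n=-\eta_0$ for $n\geq1$, and $\eta_1+\bar\eta_2=0$ gives $\eta_0=0$. This proves (\ref{cauchy}).

Let us pause over the case of a {\it known}\/ nonresonant Hamiltonian, where completeness can be dropped. The argument is that used for graphs in ref. \cite{JM}. At a point where no eigenfunction vanishes, (\ref{offdiag}) yields all the products $\alpha_n\bar\alpha_m$ with $n\neq m$. If three of the $\alpha_n$ are nonzero, the analogue of (\ref{triple}) fixes all of them up to a common phase. Hence {\it the flux at a single point determines, on all of $\R^3$, any wavefunction with at least three energy components}\/.

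The remaining states are covered if $|u|^2$ is known on an open subset of $\R^3$. Two such states with equal data have equal products $\alpha_n\bar\alpha_m$, $n\neq m$, so between them they involve at most two levels. Their zero frequency gives $\sum_n(|\alpha_n|^2-|\alpha'_n|^2)\phi_n^2=0$ on that set. Two squares $\phi_n^2$, $\phi_m^2$ cannot be proportional there, or else $\phi_n$ would satisfy two different eigenvalue equations on a smaller open set. So $|\alpha_n|=|\alpha'_n|$, and the two states differ by a constant phase.

\subsection{A transplantation inequality}\label{transplant}

Equations (\ref{cauchy}) resemble the data of a classical inverse spectral problem \cite{NSU, KKL}, but there the eigenfunctions are normalised. Here the norms of the $a_n$ are unknown. Their ratios to the norms of the $a'_n$ are not even known to be bounded, since they depend on two arbitrary potentials on the dark side. Following refs. \cite{BELISHEV, FK} we pass to a wave equation in an auxiliary time $s$. We use it to prove a local inequality in which these norms never appear.

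Assume (\ref{cauchy}), so that $a_n-a'_n\in H^2_0(\cV)$. In this section and the next two we add a common constant to $W$, $W'$ and all the frequencies, in order to have $W,W'\geq1$. To each finite sum $f=\sum_nb_na_n$ we associate its {\it transplant}\/ $f'=\sum_nb_na'_n$. We will prove that {\it there exist a ball ${\cal B}\supset\cV$ and a constant $C$ such that, for all finite sums,}
\begin{equation}
\|f'\|_{\cV}\leq C\left(\|f\|_{\cal B}+\|\Om f\|_{\cal B}\right).
\label{key}
\end{equation}
Unlabelled norms and scalar products in this section are those of $L^2(\cV)$.

The first step is a stationary estimate, with $C$ independent of $k$:
\begin{equation}
\|\nabla d\|+(1+|k|)\,\|d\|\leq C\,\|(\Om'-k^2)d\|,\qquad d\in H^2_0(\cV),\quad k\in\R.
\label{stationary}
\end{equation}
By density we may take $d\in C_c^{\infty}(\cV)$. Let $P=-\nu'\nabla^2-k^2$ and $g=\re^{\gamma x_1}d$, with $\gamma>0$. Then
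\begin{equation}
\re^{\gamma x_1}Pd=(P-\nu'\gamma^2)g+2\nu'\gamma\,\partial_1g.
\end{equation}
The Fourier symbol acting on $g$ has imaginary part $2\nu'\gamma\xi_1$. Plancherel's theorem and Poincar\'e's inequality therefore give
\begin{equation}
\|\re^{\gamma x_1}Pd\|\geq2\nu'\gamma\,\|\partial_1g\|\geq\frac{2\nu'\gamma}{{\rm diam}\,\cV}\,\|g\|.
\end{equation}
Fix $\gamma$ so that the last coefficient exceeds $1+\sup_{\cV}W'$. The potential can then be absorbed, and the weight is bounded above and below on $\cV$. Thus
\begin{equation}
\|d\|+\|Pd\|\leq C\,\|(\Om'-k^2)d\|.
\label{absorb}
\end{equation}
Next, the operator $D=x\cdot\nabla+3/2$ is antisymmetric and satisfies $\nabla D=(D+1)\nabla$. Hence ${\rm Re}\langle Pd,Dd\rangle=\nu'\|\nabla d\|^2$. Since $\|Dd\|\leq C\|\nabla d\|$, we get $\|\nabla d\|\leq C\|Pd\|$. Finally $k^2\|d\|^2=\nu'\|\nabla d\|^2-\langle Pd,d\rangle$. Together with (\ref{absorb}), these two facts prove (\ref{stationary}).

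The second step converts (\ref{stationary}) into an estimate over a finite range of $s$, by a device from control theory \cite{BZ, MILLER}. Set
\begin{equation}
v(s)=\sum_nb_na_n\cos(s\sqrt{\omega_n}),\qquad d(s)=\sum_nb_n(a_n-a'_n)\cos(s\sqrt{\omega_n}).
\end{equation}
Then $d(s)\in H^2_0(\cV)$ and $d(0)=f-f'$. On $\cV$ we have
\begin{equation}
(\partial_s^2+\Om')d=(\Om'-\Om)v=\left(\frac{\nu'}{\nu}-1\right)\Om v+\left(W'-\frac{\nu'}{\nu}W\right)v=:F.
\label{source}
\end{equation}
For $s_0\geq1$ define nonnegative quantities $e(s)$ and $\Phi$ by
\begin{equation}
e(s)^2=\|\partial_sd\|^2+\nu'\|\nabla d\|^2+\langle d,W'd\rangle,\qquad \Phi^2=2s_0\int_{-s_0}^{s_0}\rd s\,\|F\|^2.
\end{equation}
The energy identity $\partial_s(e^2)=2\,{\rm Re}\langle F,\partial_sd\rangle$ implies $|e(s)-e(0)|\leq\Phi$ for $|s|\leq s_0$. Take $\chi\in C_c^{\infty}(-1,1)$ equal to 1 on $[-1/2,1/2]$. Apply (\ref{stationary}) to the Fourier transform in $s$ of $\chi(s/s_0)d(s)$, square, and integrate over $k$. The commutator of $\partial_s^2$ with the cutoff contributes a term of norm at most $Ce(s)/s_0$. Hence
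\begin{equation}
\int_{-s_0/2}^{s_0/2}\rd s\,e(s)^2\leq C_1\int_{-s_0}^{s_0}\rd s\left(\|F\|^2+\frac{e(s)^2}{s_0^2}\right),
\end{equation}
with $C_1$ independent of $s_0$ and of $f$. Comparing $e(s)$ with $e(0)$ on both sides,
\begin{equation}
s_0\left(\frac{e(0)^2}{2}-\Phi^2\right)\leq C_1\Phi^2+\frac{4C_1}{s_0}\left(e(0)^2+\Phi^2\right).
\end{equation}
We fix $s_0$ with $s_0^2>16C_1$ and absorb $e(0)^2$ on the left. By (\ref{source}) this leaves
\begin{equation}
\|f-f'\|\leq e(0)\leq C\sup_{|s|\leq s_0}\left(\|v(s)\|+\|\Om v(s)\|\right).
\label{finite}
\end{equation}

The third step is finite speed of propagation. The function $y=\Om^{-1/2}\sin(s\Om^{1/2})f$ solves $(\partial_s^2+\Om)y=0$ on $\R^3$, with $y(0)=0$ and $\partial_sy=v$. Its energy density $|\partial_sy|^2+\nu|\nabla y|^2+W|y|^2$ is at least $2\sqrt{\nu}\,|\partial_sy||\nabla y|$. The energy within a ball whose radius shrinks at speed $\sqrt{\nu}$ is therefore nonincreasing. So for every ball
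\begin{equation}
\|\cos(s\Om^{1/2})f\|_{B(x,r)}\leq\|f\|_{B(x,r+\sqrt{\nu}|s|)}.
\label{speed}
\end{equation}
By density (\ref{speed}) holds for all $f\in L^2(\R^3)$. Choose $B(0,r)\supset\cV$ and ${\cal B}=B(0,r+\sqrt{\nu}s_0)$. Applying (\ref{speed}) to $f$ and to $\Om f$, and substituting in (\ref{finite}), proves (\ref{key}).

\subsection{The bright side}\label{bright}

Inequality (\ref{key}) shows that a source lying outside ${\cal B}$ has a vanishing transplant on $\cV$. This lets us trade the discrete frequencies $\omega_n$ for a single complex one. Set
\begin{equation}
q=\frac{W-\ri}{\nu},\qquad q'=\frac{W'-\ri}{\nu'},
\end{equation}
and let ${\cal B}_1$ be a ball containing the closure of ${\cal B}$. Let $w,w'\in L^2({\cal B}_1)$ be any solutions of $\nabla^2w=qw$ and $\nabla^2w'=q'w'$. These equations are the same as $(\Om-\ri)w=0$ and $(\Om'-\ri)w'=0$.

Take $g\in C_c^{\infty}(\R^3)$ supported outside the closure of ${\cal B}$. By completeness, $g$ can be expanded in the $a_n$. Since $g$ is in the domain of $\Om$, the partial sums $g_N$ converge to it in graph norm. Both $g$ and $\Om g$ vanish on ${\cal B}$, so (\ref{key}) gives
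\begin{equation}
\|g'_N\|_{\cV}\to0.
\label{vanishing}
\end{equation}
The finite sums $f_N=(\Om-\ri)^{-1}g_N$ converge to $f=(\Om-\ri)^{-1}g$ in $H^2(\cV)$. Their transplants satisfy $(\Om'-\ri)f'_N=g'_N$. As $f_N-f'_N\in H^2_0(\cV)$, we may integrate by parts without boundary terms:
\begin{equation}
0=\int_{\cV}w'\,(\Om'-\ri)(f_N-f'_N)=\int_{\cV}w'\,(\Om'-\ri)f_N-\int_{\cV}w'g'_N.
\end{equation}
On $\cV$ we have $\nabla^2f=qf$, hence $(\Om'-\ri)f=\nu'(q'-q)f$. Letting $N\to\infty$ and using (\ref{vanishing}),
\begin{equation}
\int_{\cV}(q'-q)\,w'\,(\Om-\ri)^{-1}g=0.
\label{orth}
\end{equation}

Let $j$ equal $(q'-q)w'$ on $\cV$ and zero elsewhere, and put $y=(\Om-\ri)^{-1}j$. Because $\Om$ is real and selfadjoint, its resolvent is symmetric for the bilinear pairing used in (\ref{orth}). So $\int gy=0$ for all our $g$. This means that $y$ vanishes outside the closure of ${\cal B}$, and thus $y\in H^2_0({\cal B}_1)$. One more integration by parts yields
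\begin{equation}
\int_{\cV}(q'-q)\,w\,w'=\int_{{\cal B}_1}w\,(\Om-\ri)y=0.
\label{products}
\end{equation}

We conclude in the manner of Sylvester and Uhlmann \cite{SU}. Given $\xi\in\R^3$, pick orthonormal vectors $e_1,e_2$ orthogonal to $\xi$. The two vectors
\begin{equation}
\zeta_{\pm}=\frac{\ri\xi}{2}\pm\left(\sqrt{R^2+|\xi|^2/4}\;e_1+\ri Re_2\right)
\end{equation}
satisfy $\zeta_{\pm}\cdot\zeta_{\pm}=0$ and add up to $\ri\xi$. Take $w$ and $w'$ of the form (\ref{cgo}), with exponents $\zeta_+$ and $\zeta_-$, and let $R\to\infty$ in (\ref{products}). We find $\int_{\cV}(q'-q)\re^{\ri\xi\cdot x}=0$ for all $\xi$, so $q=q'$ on $\cV$. The imaginary part of this equality gives $\nu=\nu'$, and the real part then gives $W=W'$ on $\cV$.

Lastly, $a_n-a'_n\in H^2_0(\cV)$ is now annihilated by $\Om'-\omega_n$. By (\ref{stationary}) it vanishes. Hence $u=u'$ on $\cV\times\R$, and statement {\it i)}\/ is proved.

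\subsection{The dark side}\label{dark}

To cross the screen we use the following criterion. {\it Suppose that $\nu=\nu'$, and that}
\begin{equation}
\langle f_1,\varphi(\Om)f_2\rangle=\langle f_1,\varphi(\Om')f_2\rangle
\label{local}
\end{equation}
{\it for all $f_1,f_2\in L^2(\cV)$ and all bounded Borel functions $\varphi$. Then $W=W'$ on $\R^3$.} This is an instance of Belishev's boundary control method \cite{BELISHEV}; for smooth coefficients on complete manifolds see \cite{SAKSALA}. We give a short proof that is valid for continuous potentials.

The vectors $\varphi(\Om)f$, with $f\in L^2(\cV)$, span a dense subspace of $L^2(\R^3)$. Indeed, if $y$ is orthogonal to them all, then each of its spectral components vanishes on $\cV$, hence everywhere. The same holds for $\Om'$. By (\ref{local}), the assignment ${\cal U}\varphi(\Om)f=\varphi(\Om')f$ therefore extends to a unitary operator, and ${\cal U}\Om=\Om'{\cal U}$.

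Take a ball $O=B(x,\varepsilon)\subset\cV$ and $s_0>0$. We claim that
\begin{equation}
\overline{\rm span}\,\big\{\cos(s\Om^{1/2})f:\ f\in L^2(O),\ |s|<s_0\big\}=L^2\big(B(x,\varepsilon+\sqrt{\nu}s_0)\big).
\label{control}
\end{equation}
The left side is contained in the right by (\ref{speed}). Let $y$ belong to the right side and be orthogonal to the left. Then the wave $\cos(s\Om^{1/2})y$ vanishes on $O\times(-s_0,s_0)$. After mollification in $s$ it is an $H^1_{\rm loc}$ solution, vanishing on $O$ for a slightly shorter range of $s$. Applying unique continuation for waves at $s=0$, and removing the mollifier, gives $y=0$. This proves (\ref{control}).

Equation (\ref{control}) holds for $\Om'$ too. So ${\cal U}$ maps $L^2(B(x,r))$ onto itself, for all $x\in\cV$ and $r>0$. Being unitary, it commutes with multiplication by the indicator functions of these balls. Countably many of them already separate the points of $\R^3$, since no bisecting plane contains $\cV$. They thus generate the Borel $\sigma$--algebra. It follows that ${\cal U}$ commutes with every bounded multiplication operator, so it is itself multiplication by a function of modulus one. It sends $\phi_0>0$ to a constant multiple of $\phi'_0>0$, so this function is constant. Hence $\Om=\Om'$, as claimed.

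We can now prove statement {\it ii)}\/. Let $u(t_0)$ vanish outside $\cV$. By (\ref{main}) and conservation of the norm,
\begin{equation}
\|u\|_{\R^3}=\|u(t_0)\|_{\cV}=\|u'(t_0)\|_{\cV}\leq\|u'\|_{\R^3}.
\end{equation}
Exchanging the two systems gives the reverse inequality. So equality holds, and $u'(t_0)$ also vanishes outside $\cV$. The missing norms can now be computed on the bright side:
\begin{equation}
\|a_n\|^2_{\R^3}=\Big|\int_{\cV}\bar a_n\,u(t_0)\Big|=\Big|\int_{\cV}\bar a'_n\,u'(t_0)\Big|=\|a'_n\|^2_{\R^3}.
\end{equation}
The spectral projections of the two systems have kernels $a_n(x)\bar a_n(y)/\|a_n\|^2_{\R^3}$ and its primed analogue, which therefore agree on $\cV\times\cV$. This is (\ref{local}), so $\Om=\Om'$. Each $a_n-a'_n$ then solves the eigenvalue equation on $\R^3$ and vanishes on $\cV$, hence everywhere. Statement {\it ii)}\/ is proved.

\subsection{Planck's constant from a thermal flux, or $\hbar$ from $k_B$}\label{planck}

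For a thermal system the series (\ref{series}) converges in graph norm on a complex strip around the real $t$ axis. Hence $\sigma(x,t)=u(x,t)\overline{u(x,\bar t)}$ is analytic in $t$, and its values on $J$ determine it for all times. By sections \ref{phase} and \ref{levels}, it then determines $u$ on $\cS\times\R$. We can therefore form, from the flux alone,
\begin{equation}
\Gamma(s;x,y):=\sum_{\lambda}u_{\lambda}(x)\,\overline{u_{\lambda}(y)}\,\re^{s\lambda},\qquad x,y\in\cS.
\end{equation}
By (\ref{thermal}) this is the heat kernel on the screen, up to an unknown shift and an unknown factor:
\begin{equation}
\Gamma(\tau-s;x,y)=A\,K_s(x,y),\qquad s>0.
\label{gamma}
\end{equation}

Consider (\ref{fk}) as $s\to0$. The event $\sqrt{2\nu s}\,\sup_r|\beta_r|>1$ has probability exponentially small in $1/s$, and on it the exponential stays bounded, because $W$ is bounded below. On the complementary event $W$ is sampled on a fixed compact set, where it is continuous. Dominated convergence then gives
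\begin{equation}
K_s(x,y)=\frac{\re^{-|x-y|^2/4\nu s}}{(4\pi\nu s)^{3/2}}\left[1-s\int_0^1\rd r\,W\big(x+r(y-x)\big)+o(s)\right].
\label{short}
\end{equation}
In particular the nondecreasing function $\Gamma(s;x,x)$ is finite for $s<\tau$ and diverges as $s\to\tau$. From (\ref{gamma}) and (\ref{short}) we read off, one after another, for any distinct $x,y\in\cS$:
\begin{equation}
\frac{\hbar}{k_BT}=\tau=\sup\big\{s:\ \Gamma(s;x,x)<\infty\big\},
\label{hbar}
\end{equation}
\begin{equation}
\frac{\hbar}{M}=2\nu=-\lim_{s\to0^+}\frac{|x-y|^2}{2s\log\Gamma(\tau-s;x,y)},
\label{mass}
\end{equation}
\begin{equation}
A=\lim_{s\to0^+}(4\pi\nu s)^{3/2}\,\Gamma(\tau-s;x,x),
\end{equation}
\begin{equation}
\int_0^1\rd r\,W\big(x+r(y-x)\big)=\lim_{s\to0^+}\frac{1}{s}\left[1-\frac{(4\pi\nu s)^{3/2}\,\Gamma(\tau-s;x,y)}{A\,\re^{-|x-y|^2/4\nu s}}\right].
\label{xray}
\end{equation}
Extracting line integrals from short--time kernels is an idea used by Albeverio and Marinelli for diffusions \cite{AM}.

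Two systems as in statement {\it iii)}\/ thus share $\tau$, $\nu$ and $A$, and $K_s=K'_s$ on $\cS\times\cS$. By Sard's theorem, almost every line of a given direction is transverse to $\cS$. Such a line meets $\cV$ in finitely many segments with endpoints on $\cS$. By (\ref{xray}), the integral of $W-W'$ over each segment vanishes. Taking the direction orthogonal to a given $\xi$, Fubini's theorem shows that $\int_{\cV}(W-W')\re^{\ri\xi\cdot x}=0$. So $W=W'$ on $\cV$.

It remains to establish (\ref{local}). Let $\mu$ be so large that $W+\mu\geq1$ and $W'+\mu\geq1$, and set $G=\int_0^{\infty}\rd s\,\re^{-\mu s}K_s$. By (\ref{fk}) this Green function is symmetric, continuous off the diagonal, and square integrable in each variable. For fixed $y$, the difference $Z=G-G'$ satisfies
\begin{equation}
(-\nu\nabla^2+W+\mu)\,Z(\cdot,y)=(W'-W)\,G'(\cdot,y).
\end{equation}
The right side is locally square integrable and vanishes on $\cV$. So $Z(\cdot,y)$ is in $H^2_{\rm loc}(\R^3)$ and solves the homogeneous equation on $\cV$, where the Dirichlet problem has a unique solution. For $y\in\cS$ its boundary values are zero, hence $Z=0$ on $\cV\times\cS$. By symmetry its boundary values are then zero for $y\in\cV$ as well, hence $Z=0$ on $\cV\times\cV$.

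We have obtained (\ref{local}) for $\varphi(\omega)=(\omega+\mu)^{-1}$ and all large $\mu$. A spectral measure is determined by its Stieltjes transform, so (\ref{local}) holds for every $\varphi$. The criterion of section \ref{dark} gives $W=W'$ on $\R^3$. We may now use the same eigenfunctions for both systems, and $a_n-a'_n=(\alpha_n-\alpha'_n)\phi_n$ vanishes on $\cS$. This forces $\alpha_n=\alpha'_n$ unless $\phi_n$ vanishes identically there. Statement {\it iii)}\/ is proved.

Thus {\it the flux across one screen, together with a reading of the temperature, determines Planck's constant numerically}\/, as $\hbar=k_BT\tau$. It then determines $M=\hbar/2\nu$ and $U-E_0=\hbar W$ as well.

\section{Discussion}\label{discussion}

\subsection{From a foliation to a single screen}\label{summary}

The equivalence between entropy flux and wavefunction put forward in ref. \cite{AFIS} has been strengthened in three respects, for the systems of section \ref{classes}. A single screen, followed in time, replaces the foliation. The point--dependent phase is recovered. The Hamiltonian is now an output of the reconstruction. No separation of variables has been used. In addition, the link between $\hbar$ and $k_B$, which was conceptual in ref. \cite{AFIS}, takes the quantitative form (\ref{hbar}).

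Compared with the phase retrieval theorems of refs. \cite{PRT, JM}, ours hold in three dimensions, use data on a surface, and leave the Hamiltonian unknown. Compared with the passive imaging theorems of refs. \cite{FK, CJLTZ}, ours need neither the phase, nor the mass, nor any knowledge or observation of the dark side. The step that makes the last two possible in statement {\it i)}\/ is the transplantation inequality (\ref{key}). Those works cover other situations that ours do not, such as time--dependent potentials \cite{PRT}, curved spaces and missing modes \cite{FK}, and continuous spectrum \cite{CJLTZ}.

\subsection{What a screen cannot record}\label{limits}

Some restriction on the spectrum is unavoidable. In a central potential, $R(r,t)Y_{lm}$ and $R(r,t)\overline{Y_{lm}}$ solve the same Schroedinger equation and are orthogonal for $m\neq0$. Yet they have the same flux across every screen at all times. This is the mechanism behind the counterexample of ref. \cite{PRT}. It applies to the isotropic oscillator, for which even the whole foliation fails to determine $\psi$. By sections \ref{generic} and \ref{levels}, an arbitrarily small perturbation of the potential, within an arbitrarily small ball, removes the obstruction.

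Some excitation is also needed if the potential is to be found. Let $b\geq0$ be a nonzero smooth function compactly supported in $\cV$, and set
\begin{equation}
W'=\frac{W\phi_0+\nu\nabla^2b}{\phi_0+b}.
\end{equation}
Then $\phi_0+b$ is the ground state for $W'$. Also $W'\neq W$, since otherwise $b$ would be a compactly supported eigenfunction. The two stationary systems are cold, and their amplitudes $\phi_0$ and $\phi_0+b$ agree near $\cS$.

Finally, multiplying $\hbar$, $M$, $U$ and $T$ by a common factor leaves $\psi$ unchanged, and adding a constant to $U$ leaves $|\psi|^2$ unchanged. The combinations $\nu$, $W$ and $\tau$ are therefore all that any flux could determine.

\subsection{Open questions}\label{open}

Our statements assert uniqueness within the classes specified. We have not excluded that a system outside these classes might reproduce the flux of one inside them. Nor have we proved any stability under errors in the data. Formulae (\ref{hbar})--(\ref{xray}) depend on arbitrarily high frequencies, so they should be expected to be very sensitive to noise.

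We do not know whether the gradient $\dn\sigma$ can be dispensed with in statement {\it i)}\/, as it can for thermal states. It would also be desirable to admit a continuous spectrum, so as to include the Coulomb field.

The main question left open concerns the dark side. We have reconstructed it when the particle is at some instant entirely on the bright side, and when its populations are thermal. Whether one screen determines the dark side of {\it every}\/ complete nonresonant system remains to be decided.

\begin{thebibliography}{99}

\bibitem{VERLINDE} E. Verlinde, {\it On the Origin of Gravity and the Laws of Newton}, JHEP {\bf 04} (2011) 029.

\bibitem{AFIS} D. Acosta, P. Fern\'andez de C\'ordoba, J.M. Isidro and J.L.G. Santander, {\it An Entropic Picture of Emergent Quantum Mechanics}, arXiv:1107.1898.

\bibitem{AFIS2} D. Acosta, P. Fern\'andez de C\'ordoba, J.M. Isidro and J.L.G. Santander, {\it A Holographic Map of Action onto Entropy}, arXiv:1112.4353.

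\bibitem{FIV} P. Fern\'andez de C\'ordoba, J.M. Isidro and J. Vazquez Molina, {\it The Holographic Quantum}, arXiv:1503.07662.

\bibitem{LEONHARDT} U. Leonhardt and M.G. Raymer, {\it Observation of Moving Wave Packets Reveals Their Quantum State}, Phys. Rev. Lett. {\bf 76} (1996) 1985.

\bibitem{JAMING} Ph. Jaming, {\it Uniqueness Results in an Extension of Pauli's Phase Retrieval Problem}, Appl. Comput. Harmon. Anal. {\bf 37} (2014) 413.

\bibitem{PRT} B. Pineau, J.P.G. Ramos and M.A. Taylor, {\it Phase Retrieval for Schr\"odinger Evolutions}, arXiv:2609.30511.

\bibitem{JM} Ph. Jaming and A. Mayeli, {\it Dynamical Phase Retrieval for Schr\"odinger Evolution on Finite Graphs}, arXiv:2607.26705.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, {\it Inverse Spectral Problems with Sparse Data and Applications to Passive Imaging on Manifolds}, arXiv:2507.22723.

\bibitem{CJLTZ} L. Chen, Y. Jiang, H. Liu, L. Tao and S. Zheng, {\it Recovering Evolution Equations from a Single Finite--Time Passive Boundary Observation}, arXiv:2612.41718.

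\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York (1978).

\bibitem{SUGIURA} S. Sugiura and A. Shimizu, {\it Canonical Thermal Pure Quantum State}, Phys. Rev. Lett. {\bf 111} (2013) 010401.

\bibitem{SU} J. Sylvester and G. Uhlmann, {\it A Global Uniqueness Theorem for an Inverse Boundary Value Problem}, Ann. Math. {\bf 125} (1987) 153.

\bibitem{HAHNER} P. H\"ahner, {\it A Periodic Faddeev--Type Solution Operator}, J. Diff. Eq. {\bf 128} (1996) 300.

\bibitem{TATARU} D. Tataru, {\it Unique Continuation for Solutions to PDE's; between H\"ormander's Theorem and Holmgren's Theorem}, Comm. PDE {\bf 20} (1995) 855.

\bibitem{RZ} L. Robbiano and C. Zuily, {\it Uniqueness in the Cauchy Problem for Operators with Partially Holomorphic Coefficients}, Invent. Math. {\bf 131} (1998) 493.

\bibitem{LL} C. Laurent and M. L\'eautaud, {\it Lectures on Unique Continuation for Waves}, arXiv:2307.02155.

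\bibitem{SIMON} B. Simon, {\it Functional Integration and Quantum Physics}, Academic Press, New York (1979).

\bibitem{MS} P. Mason and M. Sigalotti, {\it Generic Controllability Properties for the Bilinear Schr\"odinger Equation}, arXiv:0911.5650.

\bibitem{TEYTEL} M. Teytel, {\it How Rare Are Multiple Eigenvalues?}, Comm. Pure Appl. Math. {\bf 52} (1999) 917.

\bibitem{KATO} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer, Berlin (1976).

\bibitem{SMALE} S. Smale, {\it An Infinite Dimensional Version of Sard's Theorem}, Amer. J. Math. {\bf 87} (1965) 861.

\bibitem{EYB} R. Englman, A. Yahalom and M. Baer, {\it Reciprocity between Moduli and Phases in Time--Dependent Wave--Functions}, arXiv:quant-ph/0406217.

\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, {\it An $n$--Dimensional Borg--Levinson Theorem}, Commun. Math. Phys. {\bf 115} (1988) 595.

\bibitem{KKL} K. Krupchyk, Y. Kurylev and M. Lassas, {\it Inverse Spectral Problems on a Closed Manifold}, J. Math. Pures Appl. {\bf 90} (2008) 42.

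\bibitem{BELISHEV} M.I. Belishev, {\it An Approach to Multidimensional Inverse Problems for the Wave Equation}, Dokl. Akad. Nauk SSSR {\bf 297} (1987) 524.

\bibitem{BZ} N. Burq and M. Zworski, {\it Geometric Control in the Presence of a Black Box}, J. Amer. Math. Soc. {\bf 17} (2004) 443.

\bibitem{MILLER} L. Miller, {\it Controllability Cost of Conservative Systems: Resolvent Condition and Transmutation}, J. Funct. Anal. {\bf 218} (2005) 425.

\bibitem{SAKSALA} T. Saksala and A. Shedlock, {\it An Inverse Problem for Symmetric Hyperbolic Partial Differential Operators on Complete Riemannian Manifolds}, arXiv:2503.14676.

\bibitem{AM} S. Albeverio and C. Marinelli, {\it On the Reconstruction of the Drift of a Diffusion from Transition Probabilities which Are Partially Observed in Space}, arXiv:math/0411008.

\end{thebibliography}
\end{document}
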